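\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\er}{\mathbf{R}}
\newcommand{\ku}{\mathbf{Q}}
\newcommand{\en}{\mathbf{N}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\NS}{N^1}

\begin{document}

\title[Differentiability of volumes by counting sections]
{Differentiability of volumes of divisors\\ by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short elementary proof of the theorem of Boucksom, Favre
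  and Jonsson that the volume is of class $\mathcal{C}^1$ on the big
  cone of a projective variety, with differential
  $n\langle\alpha^{n-1}\rangle$. We show directly that the increment
  of the volume in a nef direction is a nondecreasing function of the
  class. Together with homogeneity, this forces differentiability.
  We use no concavity property and no Okounkov bodies, and we obtain
  Fujita's approximation theorem and Siu's inequality along the way
  instead of assuming them. The formula for restricted volumes along
  divisors follows as a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a projective variety of dimension $n$. The asymptotic size
of the linear systems attached to a line bundle $L$ on $X$ is recorded
by its \emph{volume}
\begin{equation*}
  \vol(L):=\limsup_{k\to\infty}\frac{n!}{k^n}\,h^0(X,kL).
\end{equation*}
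This invariant gives rise to a continuous function on the real
N\'eron-Severi space $\NS(X)$, homogeneous of degree $n$ and positive
exactly on the big cone~\cite[\S2.2.C]{Laz}. Our purpose is to give a
simpler proof of the following result of Boucksom, Favre and
Jonsson~\cite[Theorem~A]{BFJ}.

\begin{thmA}
  The restriction of $\vol$ to the big cone of $\NS(X)$ is of class
  $\mathcal{C}^1$. Its derivative at a big class $\alpha$ in any
  direction $\gamma\in\NS(X)$ is
  \begin{equation*}
    \left.\frac{d}{dt}\right|_{t=0}\vol(\alpha+t\gamma)
    =n\langle\alpha^{n-1}\rangle\cdot\gamma.
  \end{equation*}
\end{thmA}

Write $\alpha\le\alpha'$ when $\alpha'-\alpha$ is pseudo-effective.
The \emph{positive intersection product} $\langle\alpha^{n-1}\rangle$
is then the least upper bound of the products
$\beta_1\cdots\beta_{n-1}$ of nef classes $\beta_i\le\alpha$ on
birational models of $X$; see Definition~\ref{def:pos}.

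\smallskip
The proof in~\cite{BFJ} has four ingredients: the construction and
continuity of positive intersection products; Siu's inequality
$\vol(\beta-\omega)\ge(\beta^n)-n(\beta^{n-1}\cdot\omega)$ for nef
classes; a second-order estimate that is uniform over all birational
models; and Fujita's approximation theorem. The last is the deepest.
Its standard proofs use the Hodge index theorem~\cite{Fuj}, multiplier
ideals~\cite{DEL}, or Khovanskii's theorem on semigroups~\cite{LM}.
Cutkosky~\cite{Cut} carried the argument over to arbitrary fields.
Chen~\cite{Chen}, working in the arithmetic setting, shortened its last
step by means of the log-concavity of the volume. Lazarsfeld and
Musta\c{t}\u{a}~\cite{LM} proved the $\mathcal{C}^1$ property
independently, from Okounkov bodies and the theory of restricted
volumes of~\cite{ELMNP}. The extensions to transcendental classes, due
to Witt Nystr\"om~\cite{WN} and Tosatti~\cite{Tos}, establish the
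analogue of Siu's inequality and then follow~\cite{BFJ}.

\smallskip
We start instead from the following inequality.

\begin{thmB}
  Let $\alpha\le\alpha'$ be arbitrary classes in $\NS(X)$ and let
  $\omega\in\NS(X)$ be nef. Then
  \begin{equation*}
    \vol(\alpha+\omega)-\vol(\alpha)\le\vol(\alpha'+\omega)-\vol(\alpha').
  \end{equation*}
\end{thmB}

One could get this by integrating the formula of Theorem~A. The point
of this note is that the implication can be reversed. Indeed, the
inequality already holds for $h^0$ when the nef direction is a
globally generated line bundle, and the proof is multiplication by one
general section.

Theorem~B says that $\vol$ is convex in the direction $\omega$ and that
its right derivative in this direction is nondecreasing in $\alpha$.
This derivative is also homogeneous, and a nondecreasing homogeneous
function on the big cone is continuous. That is the whole proof of the
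$\mathcal{C}^1$ property; it involves no birational model and no
intersection number. The derivative is then identified by comparing it
with its obvious value at nef classes. No error term has to be
estimated.

Two facts remain to be supplied: that the limsup defining the volume is
a limit, and, for the identification, Fujita's theorem. We get both
from Lemma~\ref{lem:count}, which writes down $k^nh^0(X,mL)$ linearly
independent sections of $k(m+c)L$, with $c$ independent of $k$ and $m$.
Thus we quote only the foundational facts listed in
\S\ref{sec:facts}, on which the earlier algebraic proofs rely as well.

\smallskip
The same method gives the second main result of~\cite{BFJ}. For an
effective Cartier divisor $D$ and a line bundle $M$, let $h^0(X|D,M)$
be the dimension of the image of $H^0(X,M)$ in $H^0(D,M|_D)$.

\begin{corC}
  If $L$ is a big line bundle and $D$ is an effective Cartier divisor
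  on $X$, then
  \begin{equation*}
    \lim_{k\to\infty}\frac{(n-1)!}{k^{n-1}}\,h^0(X|D,kL)
    =\langle L^{n-1}\rangle\cdot D.
  \end{equation*}
\end{corC}

For $D$ prime, the left-hand side is the restricted volume
$\vol_{X|D}(L)$, and we recover~\cite[Theorem~B, Corollary~C]{BFJ}. We
do not need the approximation theorem for restricted volumes
of~\cite{ELMNP}, nor a separate argument for divisors in the augmented
base locus.

\medskip
Several of the devices below are borrowed. Leading exponents of
sections were brought into the subject by Okounkov~\cite{Oko} and
applied to Fujita's theorem in~\cite{LM}. The reduction to partial
derivatives in ample directions is also used in~\cite{LM}.
Lemmas~\ref{lem:dominate} and~\ref{lem:rank} are variants
of~\cite[Lemma~2.6]{BFJ} and of a remark in~\cite[\S4.3]{BFJ}, and we
prove them in full. The passage from monotonicity and homogeneity to
continuity appears in~\cite[Proposition~2.9]{BFJ}; Cao and
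Tosatti~\cite{CT} used it to deduce $\mathcal{C}^{1,1}$ regularity from
Theorem~A. In convex geometry, the counterpart of Theorem~B is the
supermodularity of volume under Minkowski addition~\cite{FMMZ}. What we
have not found in the literature is the derivation of Theorem~A from
Theorem~B, and the proof of Fujita's theorem through
Lemma~\ref{lem:count}.

\medskip
Section~\ref{sec:classes} fixes the setting. Section~\ref{sec:count}
contains the two counts of sections and the proof of Theorem~B.
Theorem~A is proved in Section~\ref{sec:diff}, and Corollary~C in
Section~\ref{sec:res}.


\section{Classes on birational models}\label{sec:classes}

\subsection{Positive classes}\label{sec:facts}
As in~\cite{BFJ}, the ground field is algebraically closed of
characteristic zero. Varieties are reduced and irreducible but may be
singular, and $n\ge1$. A \emph{model} is a projective variety $Y$ with
a birational morphism to $X$. Any two models are dominated by a third.
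We identify a class with its pull-backs, and so work in
\begin{equation*}
  \cN:=\varinjlim_Y\NS(Y).
\end{equation*}
Finitely many elements of $\cN$ always lie in a common $\NS(Y)$.

In $\NS(Y)$, the pseudo-effective cone is the closed convex cone
spanned by effective Cartier divisors, and the big cone is its
interior. It contains the nef cone, whose interior is the ample cone.
We use the following facts from~\cite[\S1.4, \S2.2]{Laz}.
\begin{itemize}
\item[(F1)] The volume of line bundles induces a continuous
  nondecreasing function on $\NS(Y)$, positive exactly on the big cone,
  with $\vol(\lambda\alpha)=\lambda^n\vol(\alpha)$ for $\lambda>0$.
\item[(F2)] Volumes, intersection numbers, and the properties of being
  nef, big or pseudo-effective are unchanged by birational pull-back.
  They are therefore defined on $\cN$.
\item[(F3)] If $\beta$ is nef, then $\vol(\beta)=(\beta^n)$. The
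  intersection number of $n$ nef classes is nondecreasing in each of
  them.
\item[(F4)] (Kodaira's lemma.) If $L$ is a big line bundle and $A$ is
  any line bundle, then $jL-A$ has a nonzero section for all large $j$.
\end{itemize}

\subsection{Positive intersection product}
Given linear forms $\varphi,\psi$ on $\cN$, write $\varphi\le\psi$ if
$\varphi(\omega)\le\psi(\omega)$ for every nef class $\omega$. This is
a partial order, since nef classes span $\cN$.

\begin{defi}\label{def:pos}
  For a big class $\alpha$, the linear form
  $\langle\alpha^{n-1}\rangle$ on $\cN$ is the least upper bound of the
  forms $\gamma\mapsto(\beta_1\cdots\beta_{n-1}\cdot\gamma)$, where the
  $\beta_i\in\cN$ are nef and $\beta_i\le\alpha$.
\end{defi}

We do not assume that this least upper bound exists. Its existence will
come out of the proof of Theorem~A.

\begin{remark}
  This is the product defined in~\cite{BFJ}. Indeed, smooth models are
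  cofinal, so a linear form on $\cN$ is a family of curve classes on
  smooth models, compatible under push-forward. By duality, a curve
  class is pseudo-effective iff it is nonnegative on nef classes.
  Requiring $\alpha-\beta_i$ to be the class of an effective
  $\ku$-divisor, as in~\cite[Definition~2.5]{BFJ}, does not change the
  set of upper bounds. To see this, let $\beta\le\alpha$ be nef and
  $0<\lambda<1$. The big class $\alpha-\lambda\beta$ is the sum of an
  ample class and an effective $\ku$-divisor $D$ on some model, so
  $\alpha-D$ is nef and $\alpha-D\ge\lambda\beta$. Now use (F3) and let
  $\lambda\to1$.
\end{remark}

\subsection{Moving parts}
Let $M$ be a line bundle with a nonzero section on a model $Y$. Let
$\mu:Z\to Y$ be the blow-up of the base ideal of $|M|$, and let
$\oh_Z(-F)$ be the inverse image of this ideal. The \emph{moving part}
of $M$ is $P:=\mu^*M-F$. The pull-back of a section of $M$, divided by
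the equation of $F$, is a section of $P$, and these sections generate
$P$. In particular, $P$ is nef and $P\le M$.

The next lemma serves only to handle products of distinct classes
$\beta_i$ in Definition~\ref{def:pos}.

\begin{lem}\label{lem:dominate}
  Let $\alpha$ be big, let $\beta_1,\dots,\beta_p\le\alpha$ be nef, and
  let $\lambda>1$. Then there is a nef class $\beta\le\lambda\alpha$ in
  $\cN$ such that $\beta_i\le\beta$ for all $i$.
\end{lem}

\begin{proof}
  Work on a model carrying all these classes. Pick a rational class
  $\xi$ so close to $\frac{1+\lambda}{2}\alpha$ that $\xi-\alpha$ and
  $\lambda\alpha-\xi$ are big. Adding a small ample class to $\beta_i$,
  we get a rational ample class $\beta_i'$ with $\xi-\beta_i'$ big. For
  suitable $m\ge1$, the classes $m\xi$ and $m\beta_i'$ come from line
  bundles $M$ and $B_i$ with $B_i$ globally generated and
  $M-B_i=\oh(E_i)$, $E_i$ effective. The base ideal of $|M|$ then
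  contains $\oh(-E_i)$. So if $P=\mu^*M-F$ is the moving part of $M$,
  then $P-\mu^*B_i=\mu^*E_i-F$ is effective. The class $\beta:=P/m$
  satisfies $\beta_i\le\beta_i'\le\beta\le\xi\le\lambda\alpha$.
\end{proof}


\section{Counting sections}\label{sec:count}

We write $h^0(M)$ for $h^0(X,M)$. Since $X$ is arbitrary, the results
of this section hold on every model.

\subsection{Products of sections}

\begin{lem}\label{lem:count}
  For every big line bundle $L$ there is an integer $c\ge1$ with the
  following property. For all $m,k\ge1$, the products of $k$ sections
  of $(m+c)L$ span a space of dimension at least $k^nh^0(mL)$.
\end{lem}

\begin{proof}
  By (F4), some multiple $bL$ is the sum of a very ample divisor and an
  effective divisor. Choose a smooth point $x\in X$ outside the latter.
  Then $bL$ has sections $u_0,\dots,u_n$ such that $u_0(x)\ne0$ and the
  $z_j:=u_j/u_0$, $1\le j\le n$, are local coordinates centered at $x$.
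  Set $c:=nb$.

  Trivialize $L$ near $x$. For a nonzero section $s$ of a multiple of
  $L$, let $\nu(s)\in\en^n$ be the lexicographically smallest exponent
  in its Taylor series in $z$. Then $\nu(ss')=\nu(s)+\nu(s')$, and
  sections of one line bundle with distinct values of $\nu$ are
  linearly independent. By Gaussian elimination, $H^0(X,mL)$ has a
  basis $(s_i)$ on which $\nu$ takes distinct values. Consider the
  $k^nh^0(mL)$ sections
  \begin{equation*}
    s_i^k\,\prod_{j=1}^n u_j^{a_j}u_0^{k-a_j},
    \qquad a=(a_1,\dots,a_n)\in\{0,\dots,k-1\}^n.
  \end{equation*}
  Each is a product of $k$ sections of $(m+c)L$ of the form
  $s_iv_1\cdots v_n$, with $v_j\in\{u_0,u_j\}$. Their values
  $k\nu(s_i)+a$ are distinct, because division by $k$ with remainder
  recovers $\nu(s_i)$ and $a$. So they are linearly independent.
\end{proof}

In the toric case, this is the familiar way of bounding the number of
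lattice points of a polytope by placing a unit cube at each of them.
The lemma gives at once the following two known statements, the second
of which is Fujita's theorem~\cite{Fuj}.

\begin{prop}\label{prop:fujita}\
  \begin{itemize}
  \item[(i)] For every line bundle $L$, the limsup defining $\vol(L)$
    is a limit.
  \item[(ii)] For every big class $\alpha$, we have
    $\vol(\alpha)=\sup\{(\beta^n)\mid\beta\in\cN\text{ nef},\
    \beta\le\alpha\}$.
  \end{itemize}
\end{prop}

\begin{proof}
  Assertion (i) is trivial when $\vol(L)=0$. Let $L$ be big, take $c$
  as in Lemma~\ref{lem:count}, and set $w_m:=n!\,h^0(mL)/(m+c)^n$. Then
  $\limsup_m w_m=\vol(L)$.

  Fix $m$. By (F4), every large integer $N$ can be written as
  $k(m+c)+j$ with $j$ bounded and $h^0(jL)>0$. Hence
  $h^0(NL)\ge h^0(k(m+c)L)\ge k^nh^0(mL)$. This gives
  $\liminf_N n!\,h^0(NL)/N^n\ge w_m$ for every $m$, which proves (i).

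  For $m$ large, let $P$ be the moving part of $(m+c)L$. By
  Lemma~\ref{lem:count}, $kP$ has at least $k^nh^0(mL)$ independent
  sections for every $k$, so $(P^n)=\vol(P)\ge n!\,h^0(mL)$. Thus the
  nef class $\beta:=P/(m+c)\le L$ satisfies
  $w_m\le(\beta^n)\le\vol(L)$. This proves (ii) for line bundles, hence
  for rational classes. The general case follows from (F1), as a big
  class $\alpha$ is a limit of rational big classes $\le\alpha$.
\end{proof}

\subsection{Proof of Theorem B}
If $E$ is an effective Cartier divisor and $M$ is a line bundle, the
exact sequence $0\to M-E\to M\to M|_E\to0$ gives
\begin{equation}\label{e:rank}
  h^0(X|E,M)=h^0(M)-h^0(M-E).
\end{equation}

\begin{lem}\label{lem:rank}
  If $H$ is a globally generated line bundle, then
  \begin{equation*}
    h^0(X|E,M)\le h^0(X|E,M+H).
  \end{equation*}
\end{lem}

\begin{proof}
  A general section of $H$ vanishes at none of the finitely many
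  associated points of the scheme $E$. Multiplication by such a section
  is injective on $H^0(E,M|_E)$, and it preserves the property of
  extending to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
  By continuity and homogeneity, we may assume that $\alpha$,
  $\alpha'-\alpha$ and $\omega$ are the classes of a line bundle $L$,
  an effective Cartier divisor $E$ and a very ample line bundle $H$.
  Apply Lemma~\ref{lem:rank} to $kE$, $kH$ and $M=k(L+E)$.
  By~\eqref{e:rank}, it reads
  \begin{equation*}
    h^0(k(L+E))-h^0(kL)\le h^0(k(L+E+H))-h^0(k(L+H)).
  \end{equation*}
  Multiply by $n!/k^n$ and let $k\to\infty$. By
  Proposition~\ref{prop:fujita}~(i), we get
  $\vol(\alpha')-\vol(\alpha)\le\vol(\alpha'+\omega)-\vol(\alpha+\omega)$.
\end{proof}


\section{Differentiability of the volume}\label{sec:diff}

\subsection{Derivatives in nef directions}
Fix a nef class $\omega\in\cN$. For any $\alpha\in\cN$, the continuous
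function $f(t):=\vol(\alpha+t\omega)$ satisfies
$f(t)-f(t-s)\le f(t+s)-f(t)$ for all $t\in\er$ and $s>0$, by Theorem~B.
It is therefore convex on $\er$, and the right derivative
\begin{equation*}
  g_\omega(\alpha):=\lim_{t\to0+}\frac{\vol(\alpha+t\omega)-\vol(\alpha)}{t}
\end{equation*}
exists and is finite. It has the following properties:
\begin{itemize}
\item[(a)] $\vol(\alpha+t\omega)\ge\vol(\alpha)+t\,g_\omega(\alpha)$
  for all $t\in\er$, by convexity;
\item[(b)] $g_\omega(\alpha)\le g_\omega(\alpha')$ if
  $\alpha\le\alpha'$, by Theorem~B;
\item[(c)] $g_\omega(\lambda\alpha)=\lambda^{n-1}g_\omega(\alpha)$ for
  $\lambda>0$, by (F1);
\item[(d)] $g_\omega(\beta)=n(\beta^{n-1}\cdot\omega)$ if $\beta$ is
  nef, by (F3).
\end{itemize}

\subsection{Proof of Theorem A}
We first prove that $\vol$ is $\mathcal{C}^1$ on the big cone of
$\NS(Y)$, for any model $Y$. Let $\alpha,\omega\in\NS(Y)$ be big and
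nef respectively, and let $0<\ep<1$. Since $\ep\alpha$ is interior to
the pseudo-effective cone, every $\alpha'\in\NS(Y)$ close enough to
$\alpha$ satisfies $(1-\ep)\alpha\le\alpha'\le(1+\ep)\alpha$. By (b)
and (c),
\begin{equation}\label{e:squeeze}
  (1-\ep)^{n-1}g_\omega(\alpha)\le g_\omega(\alpha')
  \le(1+\ep)^{n-1}g_\omega(\alpha).
\end{equation}
So $g_\omega$ is continuous on the big cone. A convex function of one
variable is differentiable wherever its right derivative is continuous.
Hence $g_\omega$ is the two-sided derivative of $\vol$ in the direction
$\omega$ on the big cone. Letting $\omega$ run through a basis of
$\NS(Y)$ made of ample classes, we see that $\vol$ has continuous
partial derivatives there, so it is $\mathcal{C}^1$.

\smallskip
We now compute the differential at a big class $\alpha$. By what
precedes and (F2),
\begin{equation*}
  \varphi(\gamma):=\frac1n\left.\frac{d}{dt}\right|_{t=0}\vol(\alpha+t\gamma)
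\end{equation*}
is a linear form on $\cN$. For a nef class $\omega\in\cN$, set
\begin{equation*}
  S(\omega):=\sup\{(\beta_1\cdots\beta_{n-1}\cdot\omega)\mid
  \beta_i\in\cN\text{ nef},\ \beta_i\le\alpha\}.
\end{equation*}
It suffices to show that $\varphi(\omega)=S(\omega)$ for every nef
$\omega$, for then $\varphi$ is the least upper bound in
Definition~\ref{def:pos}.

Given nef classes $\beta_1,\dots,\beta_{n-1}\le\alpha$ and $\lambda>1$,
take $\beta$ as in Lemma~\ref{lem:dominate}. Using (F3), (d), (b) and
(c) in turn, we get
\begin{equation*}
  n(\beta_1\cdots\beta_{n-1}\cdot\omega)\le n(\beta^{n-1}\cdot\omega)
  =g_\omega(\beta)\le g_\omega(\lambda\alpha)
  =n\lambda^{n-1}\varphi(\omega).
\end{equation*}
Letting $\lambda\to1$ gives $S(\omega)\le\varphi(\omega)$.

Conversely, let $\beta\le\alpha$ be nef and let $t>0$. By (a) and (d),
\begin{equation}\label{e:tangent}
  \vol(\alpha-t\omega)\ge\vol(\beta-t\omega)
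  \ge(\beta^n)-nt(\beta^{n-1}\cdot\omega)\ge(\beta^n)-nt\,S(\omega).
\end{equation}
Take the supremum over $\beta$. By Proposition~\ref{prop:fujita}~(ii),
we obtain
\begin{equation*}
  \vol(\alpha)-\vol(\alpha-t\omega)\le nt\,S(\omega).
\end{equation*}
Dividing by $nt$ and letting $t\to0$ gives
$\varphi(\omega)\le S(\omega)$. This proves Theorem~A.\qed

\begin{remark}
  The middle inequality in~\eqref{e:tangent} is Siu's inequality. Here
  it only expresses that a convex function lies above its tangent line.
\end{remark}

\begin{remark}
  When $\alpha$ stays in a compact subset of the big cone,
  \eqref{e:squeeze} holds for nearby $\alpha'$ with
  $\ep=C\|\alpha'-\alpha\|$ and a fixed constant $C$. So the
  differential of $\vol$ is locally Lipschitz on the big cone of
  $\NS(X)$, which is the algebraic case of~\cite[Theorem~1.1]{CT}.
\end{remark}


\section{Restricted volumes}\label{sec:res}

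\begin{proof}[Proof of Corollary~C]
  Write $r(M):=h^0(X|D,M)$, and choose a line bundle $A$ such that $A$
  and $A+D$ are very ample. Fix $q\ge1$ and write $k=ql+\rho$ with
  $0\le\rho<q$. For $k$ large, the line bundles
  \begin{equation*}
    lA+jD\pm\rho L=(l-j)A+j(A+D)\pm\rho L,\qquad 0\le j\le l,
  \end{equation*}
  are all globally generated, because one of $j$ and $l-j$ is at least
  $l/2$. Lemma~\ref{lem:rank} then gives
  \begin{equation*}
    r\bigl(l(qL-A)-jD\bigr)\le r(kL)\le r\bigl(l(qL+A)+jD\bigr).
  \end{equation*}
  Sum the left inequality over $0\le j<l$ and the right one over
  $0<j\le l$. By~\eqref{e:rank} the sums telescope, and
  \begin{align*}
    l\,r(kL)&\ge h^0(l(qL-A))-h^0(l(qL-A-D)),\\
    l\,r(kL)&\le h^0(l(qL+A+D))-h^0(l(qL+A)).
  \end{align*}
  Multiply by $n!/(q^{n-1}l^n)$ and let $k\to\infty$, so that
  $ql/k\to1$. By Proposition~\ref{prop:fujita}~(i), the liminf and the
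  limsup of $n!\,r(kL)/k^{n-1}$ lie between
  \begin{equation*}
    q\left(\vol\bigl(L-\tfrac{A}{q}\bigr)
      -\vol\bigl(L-\tfrac{A+D}{q}\bigr)\right)
    \quad\text{and}\quad
    q\left(\vol\bigl(L+\tfrac{A+D}{q}\bigr)
      -\vol\bigl(L+\tfrac{A}{q}\bigr)\right).
  \end{equation*}
  By Theorem~A, both bounds tend to $n\langle L^{n-1}\rangle\cdot D$ as
  $q\to\infty$.
\end{proof}


\end{document}
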